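\documentclass[11pt,letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\step}[2]{\par\vspace{0.2cm}\noindent\underline{Step #1:} #2\par\vspace{0.1cm}\noindent}

\begin{document}

\title{The Poisson saturation of a coregular submanifold from a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geudens proved that the saturation of a coregular submanifold of a Poisson manifold is smooth near the submanifold, and he gave a normal form for it. We obtain both results from one Moser argument, which reaches any prescribed local model directly. The proof uses no sprays, dual pairs or Euler-like vector fields. It also needs neither a normal form around transversals nor a comparison between local models.
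\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Near a submanifold $X$, a symplectic form is determined up to isomorphism by its values at the points of $X$. Weinstein \cite{weinstein} proved this with one application of Moser's method \cite{moser}. The statement is false for Poisson structures, but Geudens \cite{geudens} showed that it survives if one imposes a constant rank condition on $X$ and looks only at the \emph{saturation} of $X$, the union of the symplectic leaves meeting it. The aim of this note is to show that one application of Moser's method is again enough.

\vspace{0.15cm}
\textbf{Definition.} An embedded submanifold $i:X\hookrightarrow(M,\pi)$ of a Poisson manifold is \textbf{coregular} if $TX^{\perp_\pi}:=\pi^\sharp(TX^\circ)$ has constant rank.

\vspace{0.15cm}
Equivalently, the map $T^*M|_X\to TM|_X/TX$ induced by $\pi^\sharp$ has constant rank. The first main result of \cite{geudens} is the following.

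\vspace{0.15cm}
\textbf{Theorem A.} \emph{A coregular submanifold $X\subset(M,\pi)$ has an open neighborhood $V$ such that the saturation $P$ of $X$ in $(V,\pi|_V)$ is an embedded Poisson submanifold, of dimension $\dim X+\operatorname{rk}TX^{\perp_\pi}$.}

\vspace{0.15cm}
Any such $P$, in particular the one constructed in \cite{geudens}, is called a \emph{local Poisson saturation} of $X$. Its model lives on the vector bundle $\pr:E\to X$, where $E:=(TX^{\perp_\pi})^*$, and it involves two choices:
\begin{enumerate}
\item A complement $W$ to $TX^{\perp_\pi}$ in $TM|_X$. It determines an inclusion $j:E\hookrightarrow T^*M|_X$ with image $W^\circ$.
\item A closed two-form $\eta$ near the zero section of $E$, whose value on $TE|_X=TX\oplus E$ is
\begin{equation}\label{eq:eta}
\eta\big((v_1,\xi_1),(v_2,\xi_2)\big)=-\pi(j\xi_1,j\xi_2)-\langle j\xi_2,v_1\rangle+\langle j\xi_1,v_2\rangle .
\end{equation}
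\end{enumerate}
The \emph{local model} is $\big(\pr^!(i^!L_\pi)\big)^\eta$, where $L_\pi$ is the Dirac structure given by the graph of $\pi$. The second main result of \cite{geudens} reads as follows.

\vspace{0.15cm}
\textbf{Theorem B.} \emph{Let $P$ be a local Poisson saturation of a coregular submanifold $X\subset(M,\pi)$, and let $W$ and $\eta$ be arbitrary choices as above. On some neighborhood $U$ of $X$ in $E$, the local model is the graph of a Poisson structure $\pi(W,\eta)$, and there is a Poisson diffeomorphism from $\big(U,\pi(W,\eta)\big)$ onto a neighborhood of $X$ in $P$ which is the identity on $X$.}

\vspace{0.15cm}
In \cite{geudens}, Theorem A is derived from the dual pair of a Poisson spray, and Theorem B from a weak Dirac dual pair, following \cite{transversals}, \cite{dualpairs}. A shorter route goes through the normal form around transversals \cite{eulerlike}. Fernandes and M\u{a}rcu\c{t} \cite[Appendix C]{FM} obtain the local saturation by applying that theorem to a minimal transversal through $X$, and \cite[Remark 3.4]{geudens} applies it to $X\subset P$. Either route ends with a particular two-form, dictated by the construction. To reach a given $\eta$, one must still check that this form satisfies \eqref{eq:eta}, that the local models are Poisson, and, by further Moser arguments, that they are isomorphic to each other \cite[Propositions 2.1 and 2.2]{geudens}.

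The method closest to ours is Frejlich's proof of the normal form around transversals \cite{frejlich}, which is related to \cite{deformation} and was adapted to Dirac structures in \cite[\S3]{hamiltonian}. There one pulls the structure back along scalar multiplication by $t$ and follows a lift of $\partial_t$. This too produces its own two-form, and a separate Moser argument completes the proof in \cite{hamiltonian}. We borrow this pullback, as well as the minimal transversal of \cite{FM}. What we add is to \emph{build the prescribed form $\eta$ into the pullback before flowing}. In a tubular neighborhood adapted to $W$, equation \eqref{eq:eta} then makes the resulting family of Dirac structures constant along $X$. Consequently, $\partial_t$ lifts to a vector field with no one-form part, and its flow carries the prescribed model to $\pi$.

\vspace{0.15cm}
Section \ref{sec:model} sets up the tubular neighborhood. Section \ref{sec:normal} contains the Moser argument, which gives a normal form for $\pi$ on a full neighborhood of $X$ in $M$. In Section \ref{sec:sat} we read off Theorems A and B. Section \ref{sec:dirac}, which is not needed for these theorems, treats Dirac manifolds.

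\vspace{0.15cm}
\noindent\emph{Terminology and notation.} Our conventions agree with \cite{geudens}. We set $\langle\beta,\pi^\sharp\alpha\rangle=\pi(\alpha,\beta)$ and $L_\pi=\{\pi^\sharp\alpha+\alpha\}$. For a Dirac structure $L\subset TM\oplus T^*M$, a map $f$ into $M$ and a two-form $B$, we write
\[
f^!L=\{v+f^*\alpha:\ \dd f(v)+\alpha\in L\},\qquad L^B=\{v+\alpha+\iota_vB:\ v+\alpha\in L\}.
\]
A submanifold is \emph{invariant} if $\pr_T(L)$ is tangent to it. For $L=L_\pi$ these are the Poisson submanifolds, and their Poisson structure is the pullback of $L_\pi$. Besides the tubular neighborhood theorem, we use only the following basic facts; see \cite{bursztyn}, \cite{book}, \cite{meinrenken}.
\begin{enumerate}[(D1)]
\item Pointwise, $f^!L$ and $L^B$ are Lagrangian, $(f\circ g)^!L=g^!f^!L$ and $f^!(L^B)=(f^!L)^{f^*B}$. If $B$ is closed, then $L^B$ is Dirac. If $f$ is \emph{transverse} to $L$, i.e. $\im\dd f+\pr_T(L)=TM$ along $f$, then $f^!L$ is Dirac.
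\item If a vector field $Z$ is a section of $L$, then its local flow preserves $L$. (This is involutivity, since the Dorfman bracket with $Z$ is the Lie derivative.)
\item A closed invariant submanifold is a union of leaves. A path whose velocity lifts to a smooth path in $L$ stays in one leaf.
\end{enumerate}

\section{The local model}\label{sec:model}

In this section we place the local model inside a tubular neighborhood of $X$ and reinterpret condition \eqref{eq:eta}. Fix a coregular submanifold $X\subset(M,\pi)$ and choices $W$ and $\eta$. A form $\eta$ exists for every $W$: using a linear connection on $E$ to define vertical parts, one can take $\eta=\dd\lambda$ with $\lambda_\xi(w)=\langle j\xi,\dd\pr(w)\rangle-\frac12\pi(j\xi,jw^{\mathrm{vert}})$.

\begin{lemma}\label{lem:split}
The map $\pi^\sharp\circ j$ is injective, and $TX+\im\pi^\sharp|_X=TX\oplus\pi^\sharp(jE)$. This subbundle of $TM|_X$ has a complement $C$ contained in $W$.
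\end{lemma}

\begin{proof}
By skew-symmetry, $\pi^\sharp\alpha\in TX$ if and only if $\alpha\in(TX^{\perp_\pi})^\circ$. Since $T^*M|_X=(TX^{\perp_\pi})^\circ\oplus jE$, the first two claims follow. The subbundle $S:=TX+\im\pi^\sharp|_X$ contains $TX^{\perp_\pi}$, so $S+W=TM|_X$. Hence $S\cap W$ has constant rank, and any complement $C$ to it in $W$ will do.
\end{proof}

Choose a tubular neighborhood map from $E\oplus C$ to $M$ whose differential along $X$ is $(v,\xi,c)\mapsto v+\pi^\sharp(j\xi)+c$. From now on we use it to \emph{regard $M$ as an open neighborhood of $X$ in $E\oplus C$}. For $x\in X$ we then have $T_xM=T_xX\oplus E_x\oplus C_x$, where $\xi\in E_x$ is identified with $\pi^\sharp(j\xi)$, and
\begin{equation}\label{eq:minimal}
(T_xX\oplus C_x)\cap\im\pi_x^\sharp\subset T_xX .
\end{equation}
Let $\heta$ be the pullback of $\eta$ under the projection $E\oplus C\to E$. Shrinking $M$, we assume that $\heta$ is defined on $M$.

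\begin{lemma}\label{lem:kernel}
The Dirac structure $K:=(L_\pi)^{-\heta}$ satisfies $E_x\subset K_x$ for all $x\in X$.
\end{lemma}

\begin{proof}
Let $\xi\in E_x$ and $w=v+\xi'+c\in T_xM$. The covector $j\xi$ vanishes on $C\subset W$, so \eqref{eq:eta} gives
\[
\heta(\xi,w)=\pi(j\xi',j\xi)+\langle j\xi,v\rangle=\big\langle j\xi,\ \pi^\sharp(j\xi')+v+c\big\rangle=\langle j\xi,w\rangle .
\]
Thus $\xi+\iota_\xi\heta=\pi^\sharp(j\xi)+j\xi\in L_\pi$, which means that $\xi\in K$.
\end{proof}

\section{The normal form}\label{sec:normal}

We now deform $\pi$ by contracting the $E$-directions, using the maps
\[
h_t:E\oplus C\to E\oplus C,\qquad h_t(\xi,c)=(t\xi,c).
\]

\begin{thm}\label{thm:normal}
There exist an open neighborhood $N$ of $X$ in $E\oplus C$ and an open embedding $\varphi:N\to M$, equal to the identity on $X$, such that
\[
\varphi^!L_\pi=(h_0^!L_\pi)^{\heta}.
\]
\end{thm}

\begin{proof}
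Put $H(m,t):=h_t(m)$, and write $\heta$ also for its pullback to $M\times\RR$. Near $X\times\RR$ in $M\times\RR$, define
\[
D:=(H^!K)^{\heta}.
\]

\step{1}{$D$ is Dirac near $X\times\RR$, and $D_{(x,t)}=(L_\pi)_x\oplus\RR\partial_t$ for $x\in X$.}
At the point $(x,t)$ we have
\[
\dd H(\partial_t)=0\qquad\text{and}\qquad \dd H(w)-w\in E_x\quad\text{for all }w\in T_xM.
\]
Since $E_x\subset K_x$ by Lemma \ref{lem:kernel}, the map $H$ is transverse to $K$ along $X\times\RR$, hence nearby. So $D$ is Dirac there.

Let $w+\alpha\in K_x$. Since $K_x$ contains $E_x$, we have $\dd H(w)+\alpha\in K_x$. Since $K_x$ is moreover isotropic, $\alpha$ vanishes on $E_x$, so $H^*\alpha=\alpha$. Therefore $(H^!K)_{(x,t)}$ contains $K_x\oplus\RR\partial_t$, and the two are equal by dimension. Gauge transforming by $\heta$ gives the claim.

\step{2}{Near $X\times\RR$, there is a vector field $Z\in\Gamma(D)$ with $\dd t(Z)=1$ and $Z|_{X\times\RR}=\partial_t$.}
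Consider the bundle map
\[
D\to\RR\oplus T^*M,\qquad (w+a\,\partial_t)+(\alpha+b\,\dd t)\mapsto(a,\alpha).
\]
By Step 1 it is an isomorphism along $X\times\RR$, hence nearby. The preimage of $(1,0)$ is a section $Z+b\,\dd t$ of $D$ with $\dd t(Z)=1$, and it equals $\partial_t$ along $X\times\RR$. Isotropy of $D$ gives $0=\langle b\,\dd t,Z\rangle=b$.

\step{3}{The flow of $Z$ gives $\varphi$.}
Let $F_u$ be the local flow of $Z$, and let $s_t(m):=(m,t)$. For $x\in X$ we have $F_u(x,0)=(x,u)$. So the points $m$ for which $F_1(m,0)$ is defined form an open neighborhood $N$ of $X$. As $\dd t(Z)=1$, we have $F_1\circ s_0=s_1\circ\varphi$ for an open embedding $\varphi:N\to M$, which fixes $X$ pointwise. The flow preserves $D$ by (D2), so
\[
s_0^!D=s_0^!F_1^!D=\varphi^!s_1^!D .
\]
It remains to identify the two ends. By (D1),
\[
s_t^!D=(h_t^!L_\pi)^{\heta-h_t^*\heta}.
\]
For $t=1$ this is $L_\pi$. For $t=0$ it is $(h_0^!L_\pi)^{\heta}$. Indeed, $h_0^*\heta=0$, because $h_0$ followed by the projection to $E$ takes values in $X$, and $\eta$ pulls back to zero on $X$ by \eqref{eq:eta}.
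\end{proof}

\begin{remark}
If $L_\pi$ is the graph of a symplectic form $\omega$, then $C=0$ and $D$ is the graph of the closed two-form $\eta+H^*(\omega-\eta)$, whose kernel is spanned by $Z$. So the proof above extends the classical description of Moser's vector field as the kernel of a two-form on $M\times\RR$.
\end{remark}

\section{The saturation of a coregular submanifold}\label{sec:sat}

In the normal form of Theorem \ref{thm:normal}, the saturation of $X$ is simply the subbundle $E\subset E\oplus C$.

\begin{prop}\label{prop:sat}
Let $N$ be as in Theorem \ref{thm:normal}, shrunk so as to have convex fibers over $X$. Let $\pi_0:=\varphi^*\pi$ and $U:=N\cap E$. Then:
\begin{enumerate}
\item $U$ is a Poisson submanifold of $(N,\pi_0)$, and the graph of its Poisson structure is $\big(\pr^!(i^!L_\pi)\big)^\eta$.
\item $U$ is the saturation of $X$ in $(N,\pi_0)$.
\end{enumerate}
\end{prop}

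\begin{proof}
Recall that $L_{\pi_0}=(h_0^!L_\pi)^{\heta}$.

(1) Let $\xi\in U$ lie over $x\in X$, and let $w\in\im\pi_0^\sharp$ be a vector at $\xi$. Then $\dd h_0(w)\in\im\pi_x^\sharp$. Now $h_0$ is the projection of $E\oplus C$ onto $C$, so $\dd h_0(w)\in T_xX\oplus C_x$, and \eqref{eq:minimal} gives $\dd h_0(w)\in T_xX$. Since $E$ is the preimage of $X$ under this projection, $w$ is tangent to $U$. So $U$ is a Poisson submanifold. On $U$, the map $h_0$ restricts to $i\circ\pr$ and $\heta$ pulls back to $\eta$. Hence $L_{\pi_0}$ pulls back to $\big(\pr^!(i^!L_\pi)\big)^\eta$.

(2) As $U$ is closed in $N$, it is a union of leaves by (D3), so it contains the saturation of $X$. Conversely, let $\xi\in U$. The segment $\gamma(u)=u\xi$, $u\in[0,1]$, lies in $N$ and satisfies $\dd h_0(\dot\gamma)=0$. Thus $\dot\gamma+\iota_{\dot\gamma}\heta$ is a smooth path in $L_{\pi_0}$. By (D3), $\xi$ lies in the leaf of $\gamma(0)\in X$.
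\end{proof}

\begin{proof}[Proof of Theorem A]
Make any choice of $W$ and $\eta$, and set $V:=\varphi(N)$ and $P:=\varphi(U)$. Since $\varphi:(N,\pi_0)\to(V,\pi|_V)$ is a Poisson diffeomorphism fixing $X$, the result follows from Proposition \ref{prop:sat}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Say $P$ is the saturation of $X$ in $V$. Apply Theorem \ref{thm:normal} and Proposition \ref{prop:sat} to $X\subset(V,\pi|_V)$, with the given $W$ and $\eta$. We find that the local model is Poisson on $U$, and that $\varphi|_U$ is a Poisson embedding which is the identity on $X$. Its image is the saturation of $X$ in $\varphi(N)\subset V$, so it lies in $P$. Since $\dim U=\dim P$, the image is open in $P$.
\end{proof}

\begin{remark}
It follows that any two local models, and any two local Poisson saturations, are isomorphic around $X$. Thus \cite[Proposition 2.2]{geudens} is now a consequence of the normal form rather than a step towards it. The diffeomorphism in Theorem B is given here by the flow of $Z$. We do not claim that it is a spray exponential, as it is for the particular form $\eta$ of \cite[Theorem 3.2]{geudens}.
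\end{remark}

\section{Coregular submanifolds in Dirac geometry}\label{sec:dirac}

An embedded submanifold $i:X\hookrightarrow(M,L)$ of a Dirac manifold is \emph{coregular} if $S:=TX+\pr_T(L|_X)$ has constant rank. The results of \cite[\S6]{geudens} describe its local saturation up to exact gauge transformations. Since no two-form is prescribed, the unmodified pullback of \cite{frejlich}, \cite{hamiltonian} suffices here. We need the general form of (D2), see \cite{meinrenken}: if $Z+\theta$ is a section of a Dirac structure $D$ and $F_u$ is the flow of $Z$, then
\begin{equation}\label{eq:flow}
F_1^!D=D^{\dd\Theta},\qquad \Theta=\int_0^1F_u^*\theta\,\dd u,
\end{equation}
wherever $F_1$ is defined.

\begin{thm}
Let $X\subset(M,L)$ be coregular, and let $\pr:E\to X$ be a complement to $TX$ in $S$. The saturation of $X$ in some open neighborhood is an embedded invariant submanifold. It is isomorphic, relative to $X$, to $\big(U,(\pr^!(i^!L))^{\dd\lambda}\big)$ for some neighborhood $U$ of $X$ in $E$ and some $\lambda\in\Omega^1(U)$.
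\end{thm}

\begin{proof}
Choose a complement $C$ to $S$ in $TM|_X$, regard $M$ as a neighborhood of $X$ in $E\oplus C$, and define $h_t$ and $H$ as before. Along $X\times\RR$, the image of $\dd H$ contains $TX\oplus C$, so $H$ is transverse to $L$. Hence $D:=H^!L$ is Dirac near $X\times\RR$, and it contains $\partial_t$ along $X\times\RR$.

Extend $\partial_t|_{X\times\RR}$ to a section $Z+\theta$ of $D$, and rescale it so that $\dd t(Z)=1$ near $X\times\RR$. Step 3 of the proof of Theorem \ref{thm:normal}, with \eqref{eq:flow} in place of (D2), gives an open embedding $\varphi$ fixing $X$ such that
\[
\varphi^!L=(h_0^!L)^{\dd(s_0^*\Theta)}.
\]
The proof of Proposition \ref{prop:sat} now applies, with $\pr_T(L)$ in place of $\im\pi^\sharp$ and $\dd(s_0^*\Theta)$ in place of $\heta$. The form $\lambda$ is the pullback of $s_0^*\Theta$ to $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{deformation} F.~Bischoff, H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Deformation spaces and normal forms around transversals}, Compos. Math. \textbf{156} (2020), 697--732.

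\bibitem{bursztyn} H.~Bursztyn, \emph{A brief introduction to Dirac manifolds}, in: Geometric and topological methods for quantum field theory, Cambridge Univ. Press, 2013, 4--38.

\bibitem{eulerlike} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

\bibitem{book} M.~Crainic, R.~L.~Fernandes and I.~M\u{a}rcu\c{t}, \emph{Lectures on Poisson geometry}, Graduate Studies in Mathematics \textbf{217}, Amer. Math. Soc., 2021.

\bibitem{FM} R.~L.~Fernandes and I.~M\u{a}rcu\c{t}, \emph{Poisson geometry around Poisson submanifolds}, arXiv:2205.11457.

\bibitem{frejlich} P.~Frejlich, \emph{Submersions by Lie algebroids}, arXiv:1807.08382.

\bibitem{transversals} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J. Math. \textbf{287} (2017), 371--391.

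\bibitem{dualpairs} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac geometry}, Math. Z. \textbf{289} (2018), 171--200.

\bibitem{hamiltonian} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{Normal forms for principal Poisson Hamiltonian spaces}, arXiv:2302.02062.

\bibitem{geudens} S.~Geudens, \emph{The Poisson saturation of coregular submanifolds}, arXiv:2011.12650.

\bibitem{meinrenken} E.~Meinrenken, \emph{Poisson geometry from a Dirac perspective}, Lett. Math. Phys. \textbf{108} (2018), 447--498.

\bibitem{moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{weinstein} A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.

\end{thebibliography}

\end{document}
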